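\documentclass[12pt]{amsart}
\usepackage{amssymb, mathrsfs, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathscr X}
\newcommand{\A}{\mathscr A}
\newcommand{\G}{\mathscr G}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title{The modulus of continuity of Bing's reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M30; Secondary 57M60, 30C65}
\keywords{Wild involution, reflection, horned sphere, modulus of continuity, derived series.}

\begin{abstract}
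Every involution of the $3$-sphere that is topologically conjugate to Bing's wild reflection has modulus of continuity at least $c/\log(1/\delta)$, for all small $\delta$. This proves the exponential lower bound conjectured by Freedman and Starbird. We deduce it from an estimate for arbitrary involutions, obtained by comparing parallel cross-sections with their reflections.
\end{abstract}

\maketitle

\section{Introduction and Overview}

The singularities of a mirror limit the regularity of any reflection in it. In the plane this principle is well understood. A Jordan curve admits a quasiconformal reflection exactly when it is a quasicircle \cite{Ah}, and Iwaniec, Onninen and Zhu \cite{IOZ} used a reflection to find the precise amount of distortion needed to flatten a cusp. In space a mirror can also have topological singularities, which no change of coordinates removes. We ask how irregular these force the reflection to be.

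\subsection{Wild involutions}
Throughout, $\Sp$ carries its round metric. An \emph{involution} is a homeomorphism $g\colon\Sp\to\Sp$ with $g\circ g=\mathrm{id}\ne g$. We always assume that its fixed point set $F$ is nonempty. An involution is \emph{wild} if it is not topologically conjugate to a smooth one.

The basic example is due to Bing \cite{Bi}. Take a round reflection and a symmetric unknotted solid torus $T$ which meets the mirror in two meridian disks. Place a symmetric Bing pair of solid tori in $T$, place such a pair in each of these, and continue. Collapse each component of the intersection of all the stages to a point. Bing proved that the quotient is homeomorphic to $\Sp$, by a homeomorphism which is the identity outside $T$. The round reflection descends to the \emph{Bing involution} $\mathcal I$. Its fixed point set is a sphere, each side of which is homeomorphic to the wild side of Alexander's horned sphere. Montgomery and Zippin \cite{MZ} gave an orientation preserving variant.

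Since the identification of the quotient with $\Sp$ is a matter of choice, the natural object is the whole conjugacy class of $\mathcal I$. Its regularity is related to a question of Heinonen and Semmes \cite[Question 26]{HS}; see the survey \cite{DPT}, and \cite{Gr} for the history, which includes Hamilton's announcement that quasiconformal reflections are tame. Onninen and Pankka \cite{OP} adapted Bing's construction to obtain wild involutions in $W^{1,p}$ for each $p<2$. Grillet \cite{Gr} proved that periodic maps with bi-Lipschitz constant close to $1$ are conjugate to smooth ones.

\subsection{The modulus of continuity}
We write
\[
\omega_g(\delta)=\sup\{\dist(g(x),g(y))\colon \dist(x,y)\le\delta\},
\]
and $\delta_g(\epsilon)=\sup\{\delta\colon\omega_g(\delta)\le\epsilon\}$. The best lower bound known to us is the following \cite[Theorem 1]{FS}.

\begin{theorem}[Freedman--Starbird]\label{thm:FS}
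Let $g$ be conjugate to $\mathcal I$ and let $\alpha>0$. Then, along some sequence $\epsilon\to0$,
\[
\frac1{\delta_g(\epsilon)}\ge\exp\left(\frac{1}{\epsilon\,\log^{1+\alpha}(1/\epsilon)}\right).
\]
The function $\log^{1+\alpha}$ may be replaced by any finite product of the form $\log\cdot\log\log\cdots(\log\cdots\log)^{1+\alpha}$.
\end{theorem}

Freedman and Starbird conjectured that the bound is in fact fully exponential \cite[Section 1]{FS}. We prove this, and at every small scale rather than along a sequence.

\begin{theorem}\label{thm:bing}
Let $g$ be topologically conjugate to the Bing involution. There is $c>0$ such that
\begin{equation}\label{eq:main}
\omega_g(\delta)\ge\frac{c}{\log(1/\delta)}\qquad\text{for all sufficiently small }\delta>0.
\end{equation}
Consequently $1/\delta_g(\epsilon)\ge e^{c/\epsilon}$ for all sufficiently small $\epsilon>0$.
\end{theorem}

\subsection{Cross-sections and their reflections}
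Our argument resembles the scheme of \cite[Section 5]{IOZ}. There a cusp is swept out by parallel cross-sections, each section is compared with its reflection, and the comparisons are added up over the family. We work with parallel disks.

\begin{definition}
A \emph{test loop} for $g$ is the boundary $m$ of a smoothly embedded closed disk $\Delta\subset\Sp$ such that $g(m)\cap\Delta=\emptyset$.
\end{definition}

A test loop avoids $F$, although its disk may meet $F$ in a complicated set. In \cite{IOZ} the comparison is made through lengths and the isoperimetric inequality. Our maps need not have derivatives, so we use the way in which the two families of sections cross. At the scale $\delta$ there is room for about $1/\omega_g(\delta)$ sections. It turns out that every twenty of them push the test loop one step down the derived series
\[
H^{(0)}=H,\qquad H^{(n+1)}=[H^{(n)},H^{(n)}].
\]

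\begin{theorem}\label{thm:derived}
Let $g$ be any involution and $m$ a test loop for $g$. Put
\[
X_\delta=\{x\in\Sp\colon\dist(x,F)>\delta\}.
\]
There is $c>0$ such that, for all sufficiently small $\delta$,
\[
[m]\in\pi_1(X_\delta)^{(n)}\qquad\text{whenever } n\le c/\omega_g(\delta).
\]
\end{theorem}

Here and below, fundamental groups refer to the component containing the loop in question.

\subsection{The main result}
Let $\F_k$ be the free group on generators $x_s$, where $s$ runs over the binary words of length $k$. Embed $\F_k$ in $\F_{k+1}$ by the rule
\[
x_s=x_{s0}\,x_{s1}\,x_{s0}^{-1}\,x_{s1}^{-1}.
\]
We call $\A=\bigcup_k\F_k$ the \emph{Alexander group}. It is the fundamental group of the wild side of the horned sphere \cite[Example 2B.2]{Ha}. Theorem~\ref{thm:bing} is a special case of the next result.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $g$ be an involution of $\Sp$, of either orientation. Suppose that some test loop has nontrivial image under some homomorphism $\pi_1(\Sp\setminus F)\to\A$. Then \eqref{eq:main} holds for some $c>0$.
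\end{theorem}

The Gap Conjecture \cite[Conjecture 1]{FS} predicts that no wild action of a finite group on a $3$-manifold has a subexponential modulus of continuity. Theorem~\ref{thm:main} confirms it for the involutions just described. We do not prove the Gap Conjecture in general, and we do not discuss upper bounds for $\omega_g$.

Some of our tools have familiar relatives. The square complex of Section~\ref{sec:ref} resembles Guirardel's core of two splittings \cite{Gu}. The exchange performed in it is a combinatorial form of the disk swapping used by Meeks and Yau \cite{MY}, and the outcome is a system of tracks in the sense of Dunwoody \cite{Du}. Theorem~\ref{thm:FS} is not used.

\section{Preliminaries}

Homology has integer coefficients, and $\lk$ denotes the linking number. We begin with Alexander duality. The isomorphism $H_1(\Sp\setminus E)\cong\check H^1(E)$ is given by linking, which has the following consequence.

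\begin{lemma}\label{lem:duality}
Let $E\subset\Sp$ be compact and let $z$ be a loop in $\Sp\setminus E$. Suppose that $E$ has an open neighborhood $V$, disjoint from $z$, such that $\lk(z,z')=0$ for every loop $z'$ in $V$. Then $z$ is null-homologous in $\Sp\setminus E$.
\end{lemma}

Next comes the covering space form of the classical Magnus criterion.

\begin{lemma}\label{lem:magnus}
Let $H$ be the fundamental group of a connected based graph $\G$, and let $\G_j$ be the covering which corresponds to $H^{(j)}$. A based loop lies in $H^{(j+1)}$ if and only if its lift to $\G_j$ is zero as a cellular $1$-chain. The deck group $H/H^{(j)}$ is torsion-free.
\end{lemma}

Indeed, $H^{(j)}/H^{(j+1)}=H_1(\G_j)$ is a subgroup of the free abelian group of $1$-chains of $\G_j$. We also note that a free factor $H_0$ of $H$ is a retract, so that
\begin{equation}\label{eq:retract}
H_0\cap H^{(j)}=H_0^{(j)}.
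\end{equation}

The volume of $\Sp$ enters only through the following count.

\begin{lemma}\label{lem:count}
For $0<\delta<1$, the image of $\pi_1(X_\delta)$ in $\pi_1(\Sp\setminus F)$ lies in a subgroup with at most $C\delta^{-3}$ generators. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Take a maximal $\delta/10$-separated subset of $X_\delta$ containing the base point. Join two of its points by a geodesic if their distance is at most $\delta/2$. This gives a graph with at most $C\delta^{-3}$ edges, mapped into $\Sp\setminus F$. Subdivide a loop in $X_\delta$ finely and move the subdivision points to nearest vertices. Balls of radius $\delta$ centered in $X_\delta$ are convex and avoid $F$. Hence the loop is homotopic in $\Sp\setminus F$ to a loop in the graph.
\end{proof}

Finally, we recall the approximation theorem of Moise \cite{Mo} and Munkres \cite{Mu}.

\begin{lemma}\label{lem:smooth}
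Every homeomorphism of $\Sp$ is a uniform limit of diffeomorphisms.
\end{lemma}

\section{Reflection}\label{sec:ref}

Fix an involution $g$ and a test loop $m=\partial\Delta$. Since $m$ is unknotted, it has a thin closed tubular neighborhood $P$ whose closed exterior is diffeomorphic to $\overline{\mathbb D}\times\mathbb S^1$. We write $(w,\theta)$ for these coordinates, and arrange that $\Delta$ meets the exterior in the disk $\{\theta=0\}$. If $P$ is thin enough, then $gP$ is disjoint from $P\cup\Delta$. Hence $gP$ also avoids a sector $\{0\le\theta\le\theta_0\}$ with $0<\theta_0<\pi$.

Choose a collar $U=\{1-\eta<|w|<1\}$ of $P$ so thin that the closure of $g(P\cup U)$ avoids this sector and the closure of $P\cup U$. In particular, $P\cup U$ has positive distance from $F$.

\subsection{Walls and rooms}
Let $L\ge3$ be an integer and put $\tau=\theta_0/(2L)$. Our cross-sections are the thickened disks
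\[
W_i=\{|w|<1,\ (2i-1)\tau<\theta<2i\tau\},\qquad i=1,\dots,L,
\]
which we call \emph{walls}. Indices are read modulo $L$. The \emph{room} $R_i$ is the union of $W_i$, $W_{i+1}$ and the sector of $\Sp\setminus P$ between them. Walls and rooms are open and contractible. We have $R_{i-1}\cap R_i=W_i$, and no three rooms meet. The large room $R_0$ contains $g(P\cup U)$.

The open sets $R_i\cap gR_j$ cover the connected, $g$-invariant set
\[
Y=\Sp\setminus(P\cup gP).
\]
We use the following names:
\begin{itemize}
\item a \emph{cell} is a component of some $R_i\cap gR_j$;
\item a \emph{direct piece} is a component of some $W_i\cap gR_j$, and a \emph{reflected piece} is a component of some $R_i\cap gW_j$;
\item a \emph{crossing} is a component of some $W_i\cap gW_j$.
\end{itemize}
These objects remember their type and their indices, even if two of them happen to coincide as sets. There may be infinitely many of them.

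Form a square complex $\X_0$ as follows. Its vertices are the cells. A piece of $W_i\cap gR_j$ is an edge, joining the cells with indices $(i-1,j)$ and $(i,j)$ that contain it. Reflected pieces are treated likewise. Each crossing is a square, bounded by the four corresponding pieces. Two opposite sides of the square are direct, and the other two are reflected. The involution $g$ acts on $\X_0$ and exchanges direct and reflected edges.

A point of $Y$ lies in one, two or four cells. These form a vertex, the ends of an edge, or the corners of a square. Thus
\begin{equation}\label{eq:overlap}
\text{two cells that meet are joined by at most two edges.}
\end{equation}
In particular $\X_0$ is connected.

The connected sets $U\cap R_i$ and $U\cap W_i$ lie in a cell $o_i$ and in a direct piece $r_i$, respectively. No other cells meet $U$. The edge $r_i$ joins $o_{i-1}$ to $o_i$, so $r=r_1+\dots+r_L$ is a cycle. We call the edges $r_i$ and $gr_i$ the \emph{roots}. Let $\X$ be obtained from $\X_0$ by attaching a disk $D$ along $r$ and a disk $gD$ along $gr$.

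Choose a base point in each cell. For each edge $e$ choose a path $\gamma(e)$ which runs in one end cell from its base point to a point of the piece $e$, and then in the other end cell to its base point. Extend $\gamma$ linearly to $1$-chains. A \emph{cell loop} is a loop contained in a single cell. Since pieces are connected, another choice of $\gamma(e)$ differs from the first by loops in the two end cells.

\begin{lemma}\label{lem:nerve}
We have $H_1(\X)=0$. Moreover, let $\mathscr T_i$ be the graph whose vertices are the direct pieces of $W_i$ and whose edges are the crossings of $W_i$. Then $\mathscr T_i$ is a tree.
\end{lemma}

\begin{proof}
This is the usual nerve argument. Give $\X_0$ its path metric, which does not change its homotopy type. Define a continuous map $\Pi\colon Y\to\X_0$ by sending a point to the vertex, open edge or open square spanned by the cells containing it. The coordinates on edges and squares are $\theta$ and $\theta\circ g$, rescaled across the walls.

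The map $\Pi$ sends each cell and each piece into the open star of the corresponding vertex or edge. These stars are contractible. Hence $\Pi\gamma(c)$ is homologous to $c$ for every cycle $c$, and $H_1(Y)\to H_1(\X_0)$ is onto. The group $H_1(Y)$ is generated by meridians of $P$ and $gP$, which we may take in $U$ and $gU$. They are mapped to $r$ and $gr$. Therefore $H_1(\X)=0$.

The pieces of $W_i$ form an open cover of $W_i$ by connected sets, without triple intersections. The same construction gives a map $W_i\to\mathscr T_i$ which shows that $\mathscr T_i$ is connected and which is onto in $H_1$. Since $W_i$ is contractible, $\mathscr T_i$ is a tree.
\end{proof}

\subsection{The exchange}
Root $\mathscr T_i$ at $r_i$, and root the reflected tree $g\mathscr T_j$ at $gr_j$. A crossing of $W_i\cap gW_j$ is an edge in both trees. Denote the direct sides of its square by $e^-$ and $e^+$, where $e^-$ is the one nearer to the root in $\mathscr T_i$. Define the reflected sides $f^-$ and $f^+$ in the same way.

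In the original trees $e^+$ follows $e^-$ and $f^+$ follows $f^-$. We exchange these roles, at all crossings at once, by declaring that
\begin{equation}\label{eq:exchange}
f^-\text{ is the \emph{parent} of }e^+,\qquad e^-\text{ is the \emph{parent} of }f^+.
\end{equation}
A root has no parent. Every other piece is the far side of exactly one crossing in its own tree, so it has exactly one parent. The relation is preserved by $g$. A piece and its parent are adjacent sides of a square, and so they share a vertex in $\X$.

Let $\Gamma_i$ consist of $r_i$ and all its descendants under \eqref{eq:exchange}. Because parents are unique, the $2L$ sets of edges
\[
\Gamma_1,\dots,\Gamma_L,\quad g\Gamma_1,\dots,g\Gamma_L
\]
are pairwise disjoint. Some edges may belong to none of them. In every square,
\begin{equation}\label{eq:pairs}
e^+\in\Gamma_i\iff f^-\in\Gamma_i,\qquad f^+\in\Gamma_i\iff e^-\in\Gamma_i.
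\end{equation}

\begin{lemma}\label{lem:phi}
There are a function $\varphi$ from the cells to $\Z/L\Z$ and a value $\varphi_*$ with the following properties.
\begin{enumerate}[(a)]
\item $\varphi(o_i)=i$.
\item On the two ends of an edge of $\Gamma_i$, the function $\varphi$ takes the values $i-1$ and $i$. On the ends of an edge outside $\bigcup_i\Gamma_i$ it takes equal values.
\item $\varphi=\varphi_*$ on all the cells $go_i$, and on every vertex of $\X$ fixed by $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf b_1,\dots,\mathbf b_L$ be the images of the standard basis in the group $(\Z/2\Z)^L/\langle(1,\dots,1)\rangle$. Assign $\mathbf b_i$ to the edges of $\Gamma_i$ and $0$ to all remaining edges. This cochain vanishes on the boundary of each square, by \eqref{eq:pairs}. It also vanishes on $r$ and on $gr$. Since $H_1(\X)=0$, it is the coboundary of a function $\Phi$ on the vertices. The $L$ values $\Phi(o_i)$ are distinct.

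The ends of $r_i$ have the values $\Phi(o_{i-1})$ and $\Phi(o_i)$, which differ by $\mathbf b_i$. Every other edge of $\Gamma_i$ shares a vertex with its parent, and the values at its ends also differ by $\mathbf b_i$. By induction, its ends have the same two values. Since $\X$ is connected, $\Phi$ takes no values other than the $\Phi(o_i)$. Put $\varphi(x)=i$ when $\Phi(x)=\Phi(o_i)$. This gives (a) and (b).

Let $\Gamma=\bigcup_i\Gamma_i$. The subgraph $g\Gamma$ is connected and has no edge in common with $\Gamma$. So $\varphi$ has a constant value $\varphi_*$ on its vertices, among which are the $go_i$. Now let $x$ be a vertex with $gx=x$. Take a shortest edge path from $x$ to a vertex of $\Gamma\cup g\Gamma$. It uses no edge of $\Gamma\cup g\Gamma$. After applying $g$ if necessary, we may assume that it ends on $g\Gamma$. By (b), $\varphi(x)=\varphi_*$.
\end{proof}

\begin{lemma}\label{lem:fill}
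Let $J$ be a nonempty proper arc of $\Z/L\Z$. Let $c$ be a $1$-cycle in $\X$ such that $\varphi\in J$ at all its vertices. Then $c$ bounds a combination of squares, each having a corner with $\varphi\in J$, and of the disk $gD$. The disk $gD$ is not needed if $\varphi_*\notin J$.
\end{lemma}

\begin{proof}
Write $J=\{a,a+1,\dots,b-1\}$. By Lemma~\ref{lem:phi}, the edges with exactly one end in $\varphi^{-1}(J)$ are those of $\Gamma_a\cup\Gamma_b$. Join the midpoint of each such edge, other than $r_a$ and $r_b$, to the midpoint of its parent by a segment in the square that defines the parent. Join the midpoints of $r_a$ and $r_b$ by a chord in $D$. The resulting graph $\Lambda$ consists of two trees of descendants and one connecting edge. Thus it is a tree.

By \eqref{eq:pairs}, in each square $\Lambda$ cuts off no corner, one corner, or two opposite corners. Hence $\Lambda$ divides $\X$ into two closed sets $Z$ and $Z'$ with $Z\cap Z'=\Lambda$, where $Z$ contains precisely the vertices with $\varphi\in J$. Both are subcomplexes of a subdivision. The exact sequence
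\[
0=H_1(\Lambda)\longrightarrow H_1(Z)\oplus H_1(Z')\longrightarrow H_1(\X)=0
\]
shows that $c$ bounds in $Z$. The set $Z$ omits an interior point of $D$, so a bounding chain can be pushed out of the interior of $D$. Therefore $c$ is the cellular boundary of a combination of the other $2$-cells that meet $Z$. These are the ones listed.
\end{proof}

The next lemma again uses a room together with a reflected room.

\begin{lemma}\label{lem:link}
Let $z$ and $z'$ be loops in cells $x$ and $x'$. If no cell meets both $x$ and $x'$, then $\lk(z,z')=0$.
\end{lemma}

\begin{proof}
Let $x\subset R_i$ and $x'\subset gR_j$. We may assume that the loops are polygonal. Rooms are contractible, so $z=\partial B$ and $z'=\partial B'$ for polyhedral $2$-chains $B$ in $R_i$ and $B'$ in $gR_j$, which we put in general position. The intersection $B\cap B'$ is a $1$-chain in $R_i\cap gR_j$, with
\[
\partial(B\cap B')=\pm\,z\cap B'\pm B\cap z'.
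\]
Keep only the part of this chain lying in those components of $R_i\cap gR_j$ that meet $x$. These components contain all of $z\cap B'$. They are cells, so they contain no point of $z'$. Hence $z\cap B'$ is a boundary, and its algebraic count $\lk(z,z')$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:derived}}

We keep the notation of Section~\ref{sec:ref}. Define the \emph{height} $\psi(x)$ of a cell as the cyclic distance from $\varphi(x)$ to $\varphi_*$. It ranges from $0$ to $\ell=\lfloor L/2\rfloor$ and changes by at most $1$ along an edge. By \eqref{eq:overlap},
\begin{equation}\label{eq:lip}
|\psi(x)-\psi(x')|\le2\qquad\text{whenever the cells $x$ and $x'$ meet.}
\end{equation}
Introduce the open sets
\[
M_k=\bigcup_{\psi(x)\ge k}x,\qquad N_k=\bigcup_{\psi(x)\le k}x.
\]
Note that $gU\subset N_0$, by Lemma~\ref{lem:phi}(c). We need two auxiliary results.

\begin{lemma}\label{lem:cells}
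If $3\le k\le\ell$, every loop in $M_k$ is homologous in $M_{k-3}$ to a sum of loops in cells of height at least $k-3$.

If $0\le k\le\ell-2$, every loop in $N_k$ is homologous in $N_{k+3}\cup gP$ to a sum of loops in cells of height at most $k+3$.
\end{lemma}

\begin{proof}
Divide a loop $z$ in $M_k$ into arcs, each lying in a cell of height at least $k$. At a division point, the two consecutive cells are joined by at most two edges, whose pieces contain that point. This produces a cycle $c$ in $\X$ whose vertices have height at least $k-1$. The loop $z$ differs from $\gamma(c)$ by loops in the cells that $c$ visits.

The condition $\psi\ge k-1$ defines a proper arc $J$ which omits $\varphi_*$. By Lemma~\ref{lem:fill}, $c$ is a combination of boundaries of squares $q$, all of whose corners have height at least $k-3$. Each $\gamma(\partial q)$ is a sum of loops in the corner cells, since the four paths can be routed through one point of the crossing $q$. All these homologies take place in $M_{k-3}$.

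For the second assertion use the arc defined by $\psi\le k+1$. Now a multiple of $\gamma(gr)$ may also occur. Up to loops in the cells $go_i$, which have height $0$, this cycle is a meridian of $gP$ in $gU$. It therefore bounds in $gU\cup gP$.
\end{proof}

\begin{lemma}\label{lem:kill}
If $11\le k\le\ell$, then $H_1(M_k)\to H_1(M_{k-10})$ is the zero map.
\end{lemma}

\begin{proof}
Let $z$ be a loop in $M_k$ and let $z'$ be a loop in $N=N_{k-11}$. Apply Lemma~\ref{lem:cells} to both. The two homologies lie in $M_{k-3}$ and $N_{k-8}\cup gP$, which are disjoint by \eqref{eq:lip}. So $\lk(z,z')$ is a sum of linking numbers of loops in cells whose heights differ by at least $5$. By \eqref{eq:lip}, no cell meets two such cells. Lemma~\ref{lem:link} gives
\begin{equation}\label{eq:unlinked}
\lk(z,z')=0.
\end{equation}

Let $P'=P\cup\{|w|>1-\eta'\}$, with $\eta'<\eta$ so small that $P'$ avoids $z$. The set $V=N\cup gP\cup P'$ is open, avoids $z$, and contains the compact set $\Sp\setminus M_{k-10}$. We claim that $H_1(N)\to H_1(V)$ is onto.

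Loops can be pushed out of $gP$ into $gU\subset N$. Next, only the cells $o_i$ meet $P'$, and those of height at most $k-11$ have consecutive indices. Hence $N\cap P'$ is a single nonempty sector of the collar. It is connected and contains a generator of $H_1(P')$. The claim now follows from the Mayer--Vietoris sequence.

Thus \eqref{eq:unlinked} holds for all loops $z'$ in $V$. By Lemma~\ref{lem:duality}, $z$ bounds in $M_{k-10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
The function $\theta$ is smooth near $F$. So there is $K$ such that $\theta$ maps each small closed ball of radius $\rho$ centered on $F$ into an arc of length at most $K\rho$. Since $g$ is an involution, $\omega_g(\omega_g(\delta))\ge\delta$ for small $\delta$, and therefore $\omega_g(\delta)\ge\delta$. Let $L$ be the largest integer with
\[
K\omega_g(\delta)<\tau=\frac{\theta_0}{2L}.
\]
For small $\delta$ it is large and comparable to $1/\omega_g(\delta)$.

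Let $y\in F$ and let $B$ be the closed ball of radius $\delta$ about $y$. The set $B\cup gB$ is connected and invariant, and it lies within distance $\omega_g(\delta)$ of $y$. Consecutive rooms overlap in a wall of angular width $\tau$, so this set lies in one room $R_i$. By invariance it lies in $R_i\cap gR_i$. The component which contains it is a vertex of $\X$ fixed by $g$. This cell has height $0$, by Lemma~\ref{lem:phi}(c). In view of \eqref{eq:lip}, $B$ does not meet $M_3$. We have shown that
\[
M_3\subset X_\delta.
\]

By Lemma~\ref{lem:phi}(a), some cell $o_i$ has height $\ell$. It contains a circle $m'=\{|w|=1-\eta/2,\ \theta=\mathrm{const}\}$. This circle is homotopic to $m$ in $P\cup U$, which lies in $X_\delta$ for small $\delta$. Take the base point on $m'$ and suppose that $\ell-10n\ge3$. By Lemma~\ref{lem:kill}, each of the $n$ homomorphisms
\[
\pi_1(M_\ell)\to\pi_1(M_{\ell-10})\to\dots\to\pi_1(M_{\ell-10n})
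\]
has its image in the commutator subgroup of its target. Hence $[m']$ lies in $\pi_1(M_{\ell-10n})^{(n)}$, and so $[m]\in\pi_1(X_\delta)^{(n)}$. The condition on $n$ is satisfied for $n\le c/\omega_g(\delta)$, with $c$ depending only on $\theta_0/K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to see that, in the Alexander group, depth in the derived series costs exponentially many generators. Finitely generated subgroups of $\A$ are free. For a binary word $s$ of length $|s|\le k$, let $\F_k(s)$ be generated by the $x_t$ for which $|t|=k$ and $t$ begins with $s$.

\subsection{The rank estimate}

\begin{lemma}\label{lem:rank}
Let $H\subset\F_k(s)$ be a finitely generated subgroup with $x_s\in H^{(n)}$. Then $\rank H\ge2^n$.
\end{lemma}

\begin{proof}
Since $x_s\ne1$, the claim is clear for $n\le1$. We use induction on $k-|s|$. If $|s|=k$, then $H$ is cyclic and $n=0$. So let $|s|<k$ and $n\ge2$. Write
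\[
A=\F_k(s0),\quad B=\F_k(s1),\quad a=x_{s0},\quad b=x_{s1}.
\]
Then $\F_k(s)=A*B$ and $x_s=aba^{-1}b^{-1}$. We claim that
\begin{equation}\label{eq:three}
a\in H^{(n)},\qquad\text{or}\qquad b\in H^{(n)},\qquad\text{or}\qquad a,b\in H^{(n-1)}.
\end{equation}

Realize $A*B$ as the fundamental group of two bouquets of circles joined by a segment, with the base point at its midpoint. Let $\G$ be the covering corresponding to $H$, and let $\G_{n-1}$ correspond to $H^{(n-1)}$. We call the lifts of the segment \emph{bridges}. The components over the two bouquets are called \emph{$A$-blocks} and \emph{$B$-blocks}.

Lift $aba^{-1}b^{-1}$ to $\G_{n-1}$ at the base point $p_0$. The four letters start at midpoints of bridges $p_0,p_1,p_2,p_3$. The lifted loop crosses $p_0$ and $p_2$ from a $B$-block to an $A$-block. It crosses $p_1$ and $p_3$ in the opposite direction. By Lemma~\ref{lem:magnus} it is the zero chain. Hence either $p_0=p_1$ and $p_2=p_3$, or $p_0=p_3$ and $p_1=p_2$. Passing to $x_s^{-1}$ and exchanging $A$ with $B$ turns the second case into the first. So we consider only the first.

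Now $a$ lifts to a loop $\alpha$ at $p_0$ and to a loop $\alpha'$ at $p_2$. The part of our zero chain in the $A$-blocks is $\alpha-\alpha'$, so $\alpha=\alpha'$ as chains. If $\alpha=0$, then $a\in H^{(n)}$. If $p_0=p_2$, then $a$ and $b$ both lift to loops at $p_0$, so $a,b\in H^{(n-1)}$.

Suppose finally that $\alpha\ne0$ and $p_0\ne p_2$. The two bridges are attached to the same $A$-block, because $\alpha=\alpha'$. They are also attached to the same $B$-block, because the lift of $b$ joins them. So there is a loop in $\G_{n-1}$ which crosses each of them once and crosses no other bridge. As $n\ge2$, its projection to $\G$ is the zero chain. Hence $p_0$ and $p_2$ have the same projection, and $p_2=tp_0$ for a deck transformation $t\ne1$. Then $t\alpha=\alpha'=\alpha$. This is impossible, since $t$ has infinite order and acts freely, while $\alpha$ is a finite nonzero chain. We have proved \eqref{eq:three}.

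The groups $H_A=H\cap A$ and $H_B=H\cap B$ are the fundamental groups of the two blocks of $\G$ at the ends of the base bridge. So $H_A*H_B$ is a free factor of $H$, and $\rank H\ge\rank H_A+\rank H_B$. By \eqref{eq:retract} and the induction hypothesis, the three cases in \eqref{eq:three} bound this sum below by $2^n$, $2^n$ and $2^{n-1}+2^{n-1}$, respectively.
\end{proof}

\begin{lemma}\label{lem:any}
For each $w\in\A$ with $w\ne1$ there are integers $d$ and $k$ with the following property. If $H\subset\A$ is a finitely generated subgroup and $w\in H^{(n)}$ with $n\ge d$, then
\[
\rank H\ge2^{n-d}-2^k.
\]
\end{lemma}

\begin{proof}
Choose $k$ with $w\in\F_k$. The derived series of a free group has trivial intersection, so $w\notin\F_k^{(d)}$ for some $d$. Adjoin to $H$ the $2^k$ generators of $\F_k$. It suffices to prove that the enlarged group, still called $H$, has rank at least $2^{n-d}$.

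Choose $l\ge k$ with $H\subset\F_l$. The group $\F_l$ is the free product of the groups $\F_l(s)$ with $|s|=k$. Realize it by bouquets joined to a central base point, the bouquet for $\F_l(s)$ being joined by an edge labelled $s$. As before, each $H\cap\F_l(s)$ is a free factor of $H$. By \eqref{eq:retract} and Lemma~\ref{lem:rank}, it is enough to find $s$ with $|s|=k$ and $x_s\in H^{(n-d)}$.

Suppose there is none. Put $K_j=\F_k\cap H^{(j)}$. We show that
\begin{equation}\label{eq:K}
K_{j+1}\subset[K_j,K_j]\qquad\text{for } j\ge n-d.
\end{equation}
An element $y\in K_{j+1}$ traces a $1$-cycle $c$ in the Cayley graph of $\F_k/K_j$ with respect to the $x_s$. The vertices of this graph correspond to distinct points over the center in the covering $\G_j$ associated with $H^{(j)}$. The lift of $y$ to $\G_j$ is the zero chain. Its coefficient on the edge labelled $s$ at a vertex $p$ is the difference between the coefficients of $c$ on the $x_s$-edge leaving $p$ and on the $x_s$-edge entering $p$. So the coefficients of $c$ are constant along the orbits of $x_s$. These orbits are infinite, because $x_s\notin H^{(j)}$ and $H/H^{(j)}$ is torsion-free. Thus $c=0$, which means that $y\in[K_j,K_j]$.

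Iterating \eqref{eq:K} gives $w\in K_n\subset K_{n-d}^{(d)}\subset\F_k^{(d)}$, a contradiction.
\end{proof}

\subsection{The lower bound}
Let $m$ be a test loop whose image $w$ under a homomorphism $\pi_1(\Sp\setminus F)\to\A$ is nontrivial. Take the base point on $m$. Let $\delta$ be small and put $n=\lfloor c/\omega_g(\delta)\rfloor$, with $c$ from Theorem~\ref{thm:derived}. Then $[m]\in\pi_1(X_\delta)^{(n)}$.

Let $H\subset\A$ be the image of the subgroup given by Lemma~\ref{lem:count}. It contains the image of $\pi_1(X_\delta)$, so $w\in H^{(n)}$. Lemma~\ref{lem:any} yields
\[
2^{n-d}-2^k\le\rank H\le C\delta^{-3},
\]
where $d$ and $k$ do not depend on $\delta$. Hence $c/\omega_g(\delta)\le4\log_2(1/\delta)$ for all sufficiently small $\delta$. This is \eqref{eq:main}, and Theorem~\ref{thm:main} is proved. \qed

\subsection{The Bing involution}
We now deduce Theorem~\ref{thm:bing}. Let $\Delta$ be a smooth meridian disk of $T$ whose boundary $m$ lies strictly on one side of the round mirror. On $\partial T$ the map $\mathcal I$ is the round reflection. So $\mathcal I(m)$ is another meridian, disjoint from $\Delta$. The side of the fixed sphere which contains $m$ has fundamental group $\A$, and $m$ represents the generator $x_\emptyset\ne1$, up to conjugation and inversion; see \cite{Bi} and \cite[Example 2B.2]{Ha}.

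Let $g=h\circ\mathcal I\circ h^{-1}$ for a homeomorphism $h$. By Lemma~\ref{lem:smooth}, choose a diffeomorphism $h'$ uniformly close to $h$. Then $g(h'(m))$ is close to $h(\mathcal I(m))$, so it avoids the smooth disk $h'(\Delta)$. Moreover, $h'(m)$ is homotopic to $h(m)$ in the complement of the fixed point set of $g$. Thus $h'(m)$ is a test loop which is nontrivial in a group isomorphic to $\A$. Theorem~\ref{thm:main} gives \eqref{eq:main}. For small $\epsilon$, the inequality $\omega_g(\delta)\le\epsilon$ then forces $\delta\le e^{-c/\epsilon}$, which is the last assertion of Theorem~\ref{thm:bing}. \qed

\begin{remark}
Let $\mathcal C\subset T$ be Bing's Cantor set, the image of the collapsed components. The fixed sphere of $\mathcal I$ is locally flat away from $\mathcal C$. Folding one side onto the other therefore gives a homomorphism $\pi_1(\Sp\setminus\mathcal C)\to\A$ under which $m$ survives. So \eqref{eq:main} holds for all conjugates of any involution which fixes $\mathcal C$ pointwise, preserves $T$, and moves $m$ off itself. Such an involution need not reverse orientation; compare \cite{MZ}.
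\end{remark}

\end{document}
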